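# The Scarborough–Stone problem has a negative answer if $\mathfrak c\le\aleph_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if $\mathfrak c\le\aleph_2$, then some product of sequentially compact Tychonoff spaces is not countably compact. We also show that each of several hypotheses, among them Martin's Axiom and $\mathfrak b=\mathfrak s=\aleph_1$, yields a single separable sequentially compact Tychonoff space with a power that is not countably compact. This answers a question of Corral, Dow and Szeptycki.

## 1. Introduction

In 1966 Scarborough and Stone [SS] asked whether every product of sequentially compact spaces is countably compact. Nyikos and Vaughan [NV2] found a Hausdorff counterexample in ZFC. Under PFA the answer is positive for hereditarily normal spaces [NSV]. For regular spaces it is unknown whether a positive answer is consistent, and this is now called the Scarborough–Stone problem; see [V].

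Regular counterexamples were known in the following situations.

* If $\mathfrak b=\mathfrak c$ (van Douwen [vD]).
* If every free ultrafilter on $\omega$ contains a tower (Nyikos and Vaughan [NV1]). This hypothesis fails after adding $\aleph_2$ Cohen or random reals to a model of CH [DG].
* In particular forcing extensions, such as that of Dow [D]. He asks there whether $\mathfrak s=\aleph_1$ implies a negative answer.

Corral, Dow and Szeptycki [CDS] asked whether all powers of a *separable* sequentially compact space are countably compact. They obtained a counterexample from a form of near coherence of filters that holds in the Miller model. They proved that under MA there is no counterexample of size at most $\mathfrak c$, and asked whether MA or PFA excludes all counterexamples [CDS, Question 4].

We prove the following results. All spaces are Hausdorff.

**Theorem A.** *If $\mathfrak c\le\aleph_2$, then there is a family of separable, locally compact, zero-dimensional, sequentially compact spaces whose product is not countably compact.*

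**Theorem B.** *Assume one of the following:*

* (a) $\mathfrak b=\mathfrak s=\aleph_1$;
* (b) $\mathfrak b<\mathfrak s$ *and* $\operatorname{cf}(\mathfrak s)\ne\mathfrak b$;
* (c) $\mathfrak p=\mathfrak c$;
* (d) $\mathfrak p=\mathfrak d<\aleph_\omega$.

*Then the conclusion of Theorem A holds. Moreover, there is a separable, zero-dimensional, sequentially compact space $Z$ such that $Z^{2^{\mathfrak c}}$ is not countably compact.*

In case (c) only the separable example is new. It answers the question of [CDS] negatively for both MA and PFA. Case (a) answers Dow's question when $\mathfrak b=\aleph_1$. Cases (a), (b) and (d) put no bound on $\mathfrak c$.

**Corollary C.** *Suppose that every product of sequentially compact Tychonoff spaces is countably compact. Then $\mathfrak c\ge\aleph_3$. If also $\mathfrak s<\aleph_{\omega_1}$, then $\mathfrak s\le\mathfrak b$ and $\aleph_1<\mathfrak b<\mathfrak c$.*

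The proof of (d) also bears on Nyikos's problem, which asks for a separable, first countable, countably compact, noncompact regular space in ZFC. The classical examples use $\mathfrak t=\aleph_1$ [FR] or $\mathfrak b=\mathfrak c$ [vD]. Section 7 gives one whenever $\aleph_1<\mathfrak p=\mathfrak d<\aleph_\omega$.

We do not settle the Scarborough–Stone problem, or its separable version, in ZFC.

## 2. Stable and absorbing families

We use the standard cardinal characteristics [B]. In particular,
$$\aleph_1\le\mathfrak p\le\mathfrak b,\mathfrak s\le\mathfrak d\le\mathfrak c,$$
and $\mathfrak b$ is regular. "Almost all" means all but finitely many. Ultrafilters may be principal unless they are called free.

Fix a $\le^*$-increasing unbounded sequence $(f_\zeta)_{\zeta<\mathfrak b}$ of strictly increasing functions with $f_\zeta(n)>n$. It has the following property.

**(U)** If $M\subseteq\omega$ is infinite and $g:M\to\omega$, then for some $\zeta$ we have $g(m)\le f_\zeta(m)$ for infinitely many $m\in M$.

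Otherwise $n\mapsto g(\min(M\setminus n))$ would bound all the $f_\zeta$.

For a free ultrafilter $p$ on $\omega$, a space is *$p$-compact* if every sequence in it has a $p$-limit. Suppose that for each free $p$ the space $X_p$ contains a sequence $(x^p_n)_n$ without a $p$-limit. Then $\prod_pX_p$ is not countably compact, because a cluster point of $n\mapsto(x_n^p)_p$ would be its $p$-limit for some free $p$.

Let $(u_k)$ be a sequence of ultrafilters on $\omega$. A set is *eventually in* if it belongs to almost all $u_k$, and *eventually out* if it belongs to only finitely many. The sequence *decides* $\mathcal A\subseteq\mathcal P(\omega)$ if each member of $\mathcal A$ is eventually in or eventually out. It then also decides the Boolean algebra $\langle\mathcal A\rangle$ generated by $\mathcal A$.

**Definition.** A family $\mathcal A\subseteq\mathcal P(\omega)$ is

* *stable* if every sequence of ultrafilters has a subsequence that decides $\mathcal A$;
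* *absorbing* if, whenever each $u_k$ contains a member of $\mathcal A$, some member of $\mathcal A$ belongs to infinitely many $u_k$.

Subfamilies of stable families are stable. By diagonalization, so are countable families and countable unions of stable families.

**Lemma 1.** *Let $\mathcal A$ be stable and absorbing and contain the singletons. There is a separable, locally compact, zero-dimensional, sequentially compact space that is not $p$-compact for any free $p$ disjoint from $\mathcal A$.*

*Proof.* Define the continuous map $\chi:\beta\omega\to2^{\mathcal A}$ by $\chi(u)(A)=1$ iff $A\in u$. Let $X=\chi[\beta\omega]\setminus\{\mathbf 0\}$. This space is locally compact and zero-dimensional, and $\chi[\omega]$ is a dense subset of it.

Given a sequence $\chi(u_k)$ in $X$, pass to a subsequence whose ultrafilters share a member of $\mathcal A$, and then to one that decides $\mathcal A$. It converges in $X$. If $p\cap\mathcal A=\emptyset$, the $p$-limit of $(\chi(n))_n$ is $\mathbf 0\notin X$. ∎

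We organize such families along a binary tree. Trees are used similarly in [DS, D].

**Definition.** Let $\kappa$ be regular and uncountable. A *scheme of height $\kappa$* is a system $(\mathcal A^t:t\in2^{\le\kappa})$ of families such that:

* **(S1)** $\mathcal A^\emptyset$ contains the singletons, $\mathcal A^s\subseteq\mathcal A^t$ for $s\subseteq t$, and $\mathcal A^t=\bigcup_{s\subsetneq t}\mathcal A^s$ when $t$ has limit length;
* **(S2)** $\mathcal A^y$ is stable and absorbing for every $y\in2^\kappa$;
* **(S3)** every free ultrafilter is disjoint from $\mathcal A^y$ for some $y\in2^\kappa$.

By Lemma 1, the existence of a scheme implies the conclusion of Theorem A.

## 3. The case $\mathfrak b=\mathfrak s=\aleph_1$

At each of $\omega_1$ stages we add a whole chain of $\omega_1$ sets. The new chain is allowed to interact freely with all but countably many earlier sets. Stability survives because each set is affected by only countably many chains.

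**Theorem 2.** *If $\mathfrak b=\mathfrak s=\aleph_1$, there is a scheme of height $\omega_1$.*

*Proof.* Let $\{S_\xi:\xi<\omega_1\}$ be a splitting family, and write $S_\xi^0=S_\xi$ and $S_\xi^1=\omega\setminus S_\xi$. List $\omega_1\times\omega_1$ as $((\delta_\alpha,\xi_\alpha))_{\alpha<\omega_1}$, with $\delta_\alpha\le\alpha$.

Fix $y\in2^{\omega_1}$. We define sets $E_{\alpha,\zeta}$, for $\alpha,\zeta<\omega_1$, by recursion on $\alpha$. At stage $\alpha$ consider the countable family
$$\mathcal C_\alpha=\{\{n\}:n\in\omega\}\cup\{E_{\beta,\zeta}:\beta,\zeta<\alpha\}.$$
Enumerate it as $(C^\alpha_m)_{m\in\omega}$, in a way that depends only on $y{\restriction}\alpha$, and put
$$\varphi_\alpha(n)=\min\{m:n\in C^\alpha_m\}.$$
The function $\varphi_\alpha$ is bounded on each member of $\mathcal C_\alpha$. Each of its fibers belongs to $\langle\mathcal C_\alpha\rangle$ and is contained in a member of $\mathcal C_\alpha$.

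For every $\zeta<\omega_1$ let
$$E_{\alpha,\zeta}=\bigl\{n:\ \varphi_{\delta_\alpha}(n)\in S_{\xi_\alpha}^{y(\alpha)}\ \text{ and }\ \varphi_{\delta_\alpha}(n)\le f_\zeta(\varphi_\alpha(n))\bigr\}.$$
These sets have two properties.

1. For every $m$, $E_{\alpha,\zeta}\cap\{\varphi_\alpha\le m\}\in\langle\mathcal C_\alpha\rangle$. Indeed, this set is a finite union of sets $\{\varphi_{\delta_\alpha}=i\}\cap\{\varphi_\alpha=j\}$.
2. If $\zeta<\eta$, then $\varphi_\alpha$ is bounded on $E_{\alpha,\zeta}\setminus E_{\alpha,\eta}$, since $f_\zeta\le^*f_\eta$.

For $\gamma\le\omega_1$ let $\mathcal A^{y\restriction\gamma}$ consist of the singletons and all $E_{\alpha,\zeta}$ with $\alpha<\gamma$ and $\zeta<\omega_1$. Then (S1) holds, and $\mathcal A^y=\bigcup_{\gamma<\omega_1}\mathcal C_\gamma$.

Given a free $p$, choose $y(\alpha)$ recursively so that $\varphi_{\delta_\alpha}^{-1}[S_{\xi_\alpha}^{y(\alpha)}]\notin p$. Then $p\cap\mathcal A^y=\emptyset$, which gives (S3). It remains to prove (S2).

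*$\mathcal A^y$ is absorbing.* Suppose that each $u_k$ meets $\mathcal A^y$, but every member of $\mathcal A^y$ is eventually out. Choose $\delta$ such that each $u_k$ meets $\mathcal C_\delta$. For every $\alpha\ge\delta$, each $u_k$ contains a fiber $\{\varphi_\alpha=m^\alpha_k\}$. Every fiber is eventually out, so $m_k^\alpha\to\infty$ as $k\to\infty$.

Choose $\xi$ such that $S_\xi$ splits $\{m_k^\delta:k\in\omega\}$, and then $\alpha$ with $(\delta_\alpha,\xi_\alpha)=(\delta,\xi)$. Pass to a subsequence on which $m_k^\delta\in S_\xi^{y(\alpha)}$ and the numbers $m_k^\alpha$ are distinct. Apply (U) to the function $m_k^\alpha\mapsto m_k^\delta$. We obtain $\zeta$ with $m_k^\delta\le f_\zeta(m_k^\alpha)$ for infinitely many $k$. For these $k$ we have $E_{\alpha,\zeta}\in u_k$, a contradiction.

*Each family $\{E_{\alpha,\zeta}:\zeta<\omega_1\}$ is stable.* Given $(u_k)$, we may assume that it decides $\mathcal C_\alpha$. If some set $\{\varphi_\alpha\le m\}$ is eventually in, then all the $E_{\alpha,\zeta}$ are decided, by (1).

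Suppose instead that all the sets $\{\varphi_\alpha\le m\}$ are eventually out. If every $E_{\alpha,\zeta}$ is eventually out, we are done. Otherwise take the least $\zeta$ such that $E_{\alpha,\zeta}\in u_k$ for infinitely many $k$, and pass to those $k$. Now $E_{\alpha,\eta}$ is eventually out for $\eta<\zeta$, and by (2) it is eventually in for $\eta\ge\zeta$.

It follows that $\mathcal A^{y\restriction\gamma}$ is stable for each countable $\gamma$.

*$\mathcal A^y$ is stable.* Fix $\gamma<\omega_1$ and $A\in\mathcal C_\gamma$. We claim that
$$A\cap E\in\langle\mathcal A^{y\restriction\gamma}\rangle\quad\text{for every }E\in\mathcal A^y.\tag{$*$}$$
The sets $E\subseteq\omega$ with this property form a Boolean algebra $\mathcal E$ containing $\mathcal A^{y\restriction\gamma}$. Suppose that $\alpha\ge\gamma$ and $\mathcal A^{y\restriction\alpha}\subseteq\mathcal E$. Then $\langle\mathcal C_\alpha\rangle\subseteq\mathcal E$. Since $A\in\mathcal C_\alpha$, we have $A\subseteq\{\varphi_\alpha\le m\}$ for some $m$. Hence (1) gives $E_{\alpha,\zeta}\in\mathcal E$ for every $\zeta$. This proves $(*)$ by induction on $\alpha$.

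Now let $(u_k)$ be any sequence. If every member of $\mathcal A^y$ is eventually out, the sequence decides $\mathcal A^y$. Otherwise pass to a subsequence whose terms all contain one set $A$, say $A\in\mathcal C_\gamma$, and then to a subsequence that decides $\mathcal A^{y\restriction\gamma}$. By $(*)$ it decides $\mathcal A^y$. ∎

## 4. The case $\mathfrak b<\mathfrak s$

A *tower* is a well-ordered $\subseteq^*$-decreasing sequence of infinite subsets of $\omega$ with no infinite pseudointersection. Its length has uncountable cofinality. The next lemma restates the classical construction of [FR, NV1].

**Lemma 3.** *If $(T_\xi)_{\xi<\lambda}$ is a tower, then the singletons together with the sets $\omega\setminus T_\xi$ form a stable absorbing family.*

*Proof.* Let $(u_k)$ be given. If a principal ultrafilter occurs infinitely often, both requirements are trivial. So assume that every finite set is eventually out.

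For stability, take the least $\xi$, if there is one, such that $\omega\setminus T_\xi\in u_k$ for infinitely many $k$, and pass to those $k$.

For absorption, suppose that each $u_k$ meets the family. Each free $u_k$ contains some $\omega\setminus T_{\xi_k}$. Since $\operatorname{cf}\lambda>\omega$, a single set $\omega\setminus T_\xi$ lies in all the free $u_k$. This suffices unless almost all $u_k$ are principal. In that case they determine an infinite set of integers, and this set meets some $\omega\setminus T_\xi$ in an infinite set. ∎

The first step of the next proof is an argument of Nyikos recorded in [BM]. The last step is a case of the theorem of Blass and Mildenberger [BM] that ultrafilters whose ultrapowers have cofinality below $\mathfrak s$ are nearly coherent. We include both arguments.

**Theorem 4.** *Assume $\mathfrak b<\mathfrak s$ and $\operatorname{cf}(\mathfrak s)\ne\mathfrak b$. There is a set of at most $\mathfrak c$ towers such that every free ultrafilter contains one of them. Consequently there is a scheme of height $\omega_1$.*

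*Proof.* Call a free ultrafilter $p$ *exceptional* if for every $g\in\omega^\omega$ there is $\alpha<\mathfrak b$ with $\{n:g(n)\le f_\alpha(n)\}\in p$.

If $p$ is not exceptional, then for some $g$ it contains all the sets $\{n:f_\alpha(n)<g(n)\}$, $\alpha<\mathfrak b$. By (U) these form a tower. There are at most $\mathfrak c$ towers of this kind. So we may assume that exceptional ultrafilters exist, and it remains to treat them.

Let $p$ be exceptional and $\alpha<\mathfrak b$. Put $i_0=0$ and $i_{k+1}=f_\alpha(i_k)$. If $n\in[i_k,i_{k+1})$, then $[n,f_\alpha(n)]\subseteq[i_k,i_{k+2})$. The ultrafilter $p$ concentrates on the intervals $[i_k,i_{k+1})$ of one parity. Merge each interval of that parity with its successor, and let $\pi_\alpha(n)$ be the number of the resulting interval that contains $n$. Then $\pi_\alpha$ is a finite-to-one surjection, and
$$\{n:\pi_\alpha\text{ is constant on }[n,f_\alpha(n)]\}\in p.$$
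Write $p_\alpha=\pi_\alpha(p)$ for the image ultrafilter. Applying exceptionality to $g(n)=\min(X\setminus n)$ gives:

$(\dagger)$ For every infinite $X\subseteq\omega$, we have $\pi_\alpha[X]\in p_\alpha$ for all sufficiently large $\alpha<\mathfrak b$.

**Claim.** For each cardinal $\lambda<\mathfrak s$ and all sufficiently large $\alpha<\mathfrak b$, every family of at most $\lambda$ members of $p_\alpha$ has a pseudointersection in $p_\alpha$.

Suppose not, and choose counterexamples $\mathcal F_\alpha\subseteq p_\alpha$ for unboundedly many $\alpha$. There are at most $\mathfrak b\cdot\lambda<\mathfrak s$ sets $\pi_\alpha^{-1}[F]$ with $F\in\mathcal F_\alpha$. So some infinite $X$ is split by none of them. By $(\dagger)$, one of the chosen $\alpha$ satisfies $\pi_\alpha[X]\in p_\alpha$. For each $F\in\mathcal F_\alpha$, the set $X\cap\pi_\alpha^{-1}[F]$ is then infinite, and so $X\subseteq^*\pi_\alpha^{-1}[F]$. Thus $\pi_\alpha[X]$ is a pseudointersection of $\mathcal F_\alpha$ that lies in $p_\alpha$. This contradiction proves the Claim.

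Next, some $p_\alpha$ is a *$P_{\mathfrak s}$-point*, meaning that any fewer than $\mathfrak s$ of its members have a pseudointersection in it.

* If $\operatorname{cf}(\mathfrak s)<\mathfrak b$, apply the Claim to $\operatorname{cf}(\mathfrak s)$ many cardinals cofinal in $\mathfrak s$, and take $\alpha$ large enough for all of them.
* If $\operatorname{cf}(\mathfrak s)>\mathfrak b$ and each $p_\alpha$ had a counterexample of size $\lambda_\alpha<\mathfrak s$, then $\sup_\alpha\lambda_\alpha<\mathfrak s$ would contradict the Claim.

Fix a $P_{\mathfrak s}$-point $q$. Its finite-to-one images are again $P_{\mathfrak s}$-points. Every $P_{\mathfrak s}$-point contains a tower: choose a decreasing sequence in it of length $\mathfrak s$ whose $\xi$-th term is not split by the $\xi$-th member of a splitting family. For each finite-to-one surjection $\pi:\omega\to\omega$, choose a tower in $\pi(q)$ and take its preimage under $\pi$. These preimages are towers, and there are at most $\mathfrak c$ of them.

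We show that every exceptional $p$ contains one of these. It suffices to find $\alpha$ with $\pi_\alpha(p)=\pi_\alpha(q)$, where the maps $\pi_\alpha$ are those associated with $p$. If there is no such $\alpha$, choose $F_\alpha\in\pi_\alpha(q)\setminus\pi_\alpha(p)$ for each $\alpha$. Since $\mathfrak b<\mathfrak s$, the sets $\pi_\alpha^{-1}[F_\alpha]\in q$ have an infinite pseudointersection $X$. Then $\pi_\alpha[X]\subseteq^*F_\alpha$ for every $\alpha$, contradicting $(\dagger)$.

Finally, index all our towers by $2^\omega$, allowing repetitions. For $t\in2^{\le\omega}$ let $\mathcal A^t$ consist of the singletons. For longer $t\in2^{\le\omega_1}$ let $\mathcal A^t$ be the family that Lemma 3 assigns to the tower indexed by $t{\restriction}\omega$. This is a scheme. ∎

## 5. From a scheme to one separable space

The next theorem is proved in ZFC. It combines two ideas that appear separately in [CDS]: attaching spaces to the branches of a tree, and using pseudointersections to build a tree of height $\mathfrak p$.

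**Theorem 5.** *If there is a scheme of height $\kappa\le\mathfrak p$, then there is a separable, zero-dimensional, sequentially compact space $Z$ that is not $p$-compact for any free $p$. In particular $Z^{2^{\mathfrak c}}$ is not countably compact.*

*Proof.* Let $S$ be the set of nodes of $2^{<\kappa}$ whose length is zero or a successor. The letter $s$ ranges over $S$.

Choose infinite sets $B_s\subseteq\omega$ recursively. Put $B_\emptyset=\omega$. For $t\in2^{<\kappa}$, split an infinite pseudointersection of $\{B_s:s\subseteq t\}$ into two infinite sets $B_{t0}$ and $B_{t1}$. The sets $B_s$ decrease modulo finite along branches, and incomparable nodes receive almost disjoint sets.

**Claim.** Suppose that every finite set is eventually out for $(u_k)$. Then there are a subsequence and $t\in2^{\le\kappa}$ such that $B_s$ is eventually in if $s\subseteq t$, and eventually out otherwise.

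For infinite $N\subseteq\omega$, the nodes $s$ for which $B_s$ is eventually in along $N$ form a downward closed chain in $S$. Let $t(N)$ be its union. If $t(N)$ has length $\kappa$, then $N$ works. If $t(N)$ is shorter, and infinitely many $u_k$ with $k\in N$ contain neither $B_{t(N)0}$ nor $B_{t(N)1}$, then those $k$ work.

So assume that neither case occurs for any $N$. Then almost every $u_k$ with $k\in N$ contains one of these two sets. Neither set is eventually in along $N$, so each belongs to infinitely many such $u_k$. Define
$$N_0=\omega,\qquad t_j=t(N_j),\qquad N_{j+1}=\{k\in N_j:B_{t_j1}\in u_k\}.$$
Then $t_j1\subseteq t_{j+1}$, and $t=\bigcup_jt_j$ has limit length less than $\kappa$. The set $B_{t_j0}\cap(B_{t0}\cup B_{t1})$ is finite. We can therefore choose increasing $k_j\in N_j$ such that $u_{k_j}$ contains $B_{t_j0}$ and contains neither $B_{t0}$ nor $B_{t1}$. Along $(k_j)$, each $B_s$ with $s\subseteq t$ is eventually in, and all the others are eventually out. This proves the Claim.

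*The space.* Let $\Delta=\{(m,n)\in\omega^2:n\le m\}$. An ultrafilter $w$ on $\Delta$ has a first projection $u$ and a second projection $v$. If $u$ is principal, so are $w$ and $v$.

Let $I$ be the disjoint union of $S$ and $\{(s,A):s\in S,\ A\in\mathcal A^s\}$. Define the continuous map $\chi:\beta\Delta\to2^I$ by
$$\chi(w)(s)=1\iff B_s\in u,\qquad\chi(w)(s,A)=1\iff B_s\in u\text{ and }A\in v.$$
For $y\in2^\kappa$ let $\infty_y\in2^I$ have value $1$ exactly at the coordinates $s\subseteq y$. Put
$$Z=\chi[\beta\Delta]\setminus\{\infty_y:y\in2^\kappa\}.$$
The point $\chi(m,n)$ has value $1$ at $(\emptyset,\{n\})$, so it lies in $Z$. Thus $\chi[\Delta]$ is a countable dense subset of $Z$.

*$Z$ is sequentially compact.* Let $\chi(w_k)\in Z$, and let $u_k,v_k$ be the projections of $w_k$. If some finite set belongs to infinitely many $u_k$, there is a constant subsequence. Otherwise apply the Claim to obtain $t$, and pass to a further subsequence such that $(v_k)$ decides the stable family $\mathcal A^t$. Now every coordinate of $\chi(w_k)$ converges. If $t$ has length less than $\kappa$, the limit is in $Z$.

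Suppose that $t=y\in2^\kappa$. We check that almost every $v_k$ meets $\mathcal A^y$.

* If $u_k$ is principal, then $v_k$ contains a singleton.
* If $u_k$ is free and contains every $B_s$ with $s\subseteq y$, then $v_k$ meets $\mathcal A^y$, because $\chi(w_k)\ne\infty_y$.
* Each remaining $u_k$ is free and omits some $B_{s_k}$ with $s_k\subseteq y$. Since $\operatorname{cf}\kappa>\omega$, they all omit a single $B_s$ with $s\subseteq y$. That set is eventually in, so there are only finitely many such $k$.

Since $\mathcal A^y$ is absorbing, some $A\in\mathcal A^s$ with $s\subseteq y$ belongs to infinitely many $v_k$. The limit has value $1$ at $(s,A)$, so it lies in $Z$.

*$Z$ is not $p$-compact.* Choose $y$ with $p\cap\mathcal A^y=\emptyset$, and a free ultrafilter $u$ containing every $B_s$ with $s\subseteq y$. Let $z_n$ be the $u$-limit of $(\chi(m,n))_{m\ge n}$ in $2^I$. It has value $1$ exactly at the coordinates $s\subseteq y$ and at the coordinates $(s,A)$ with $s\subseteq y$ and $n\in A$. Hence $z_n\in Z$, while the $p$-limit of $(z_n)$ is $\infty_y\notin Z$. ∎

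## 6. Van Douwen's construction as a scheme

Call a space *admissible* if $\omega$ is a dense set of isolated points in it and every point has a countable compact open neighborhood. Such a space is first countable and zero-dimensional. The *trace* of a set is its intersection with $\omega$.

**Lemma 6.** *The traces of the compact open subsets of an admissible space $X$ form a stable family. If $X$ is countably compact, this family is also absorbing.*

*Proof.* Each ultrafilter $u$ on $\omega$ converges to a point $x(u)$ of the one-point compactification $X\cup\{\infty\}$. For compact open $K\subseteq X$ we have $K\cap\omega\in u$ iff $x(u)\in K$. A sequence in $X$ either has a subsequence converging in $X$ or converges to $\infty$. The second case is impossible if $X$ is countably compact. Both assertions follow. ∎

Let $(V_n)$ be a locally finite sequence of pairwise disjoint nonempty compact open subsets of an admissible space. To *add a limit* for $(V_n)$ is to add a point $z$ with basic neighborhoods $\{z\}\cup\bigcup_{n\ge m}V_n$. The result is admissible and contains the old space as an open subspace. At limit stages of our recursions we take unions, with the earlier spaces open.

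The following is van Douwen's argument [vD], with its choices recorded along a tree.

**Proposition 7.** *If $\mathfrak b=\mathfrak c$, there is a scheme of height $\mathfrak c$.*

*Proof.* Fix distinct objects $z_\alpha\notin\omega$, for $\alpha<\mathfrak c$. List the countably infinite subsets of $\omega\cup\{z_\alpha:\alpha<\mathfrak c\}$ as $(D_\alpha)_{\alpha<\mathfrak c}$, each cofinally often. For $y\in2^{\mathfrak c}$ we build admissible spaces $X_\alpha$ depending only on $y{\restriction}\alpha$, with $X_0=\omega$.

At stage $\alpha$ do nothing unless $D_\alpha=\{x_n:n\in\omega\}$ is a closed discrete subset of $X_\alpha$. In that case cover $X_\alpha$ by fewer than $\mathfrak b$ compact open sets $K$. Each $K$ contains only finitely many $x_n$. Fix a decreasing countable base at each $x_n$. For each $K$, some function in $\omega^\omega$ selects neighborhoods missing $K$ for almost all the $x_n$. By dominating these functions, we obtain a locally finite sequence of pairwise disjoint compact open sets $V_n\ni x_n$. Add $z_\alpha$ as a limit for $(V_{2n+y(\alpha)})_n$.

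The final space has no infinite closed discrete subset, so it is countably compact. Let $\mathcal A^{y\restriction\alpha}$ consist of the traces of the compact open subsets of $X_\alpha$. Then (S1) holds, and Lemma 6 gives (S2). For (S3), given $p$, choose each $y(\alpha)$ so that the trace of $\bigcup_nV_{2n+y(\alpha)}$ is not in $p$. ∎

## 7. The case $\aleph_1<\mathfrak p=\mathfrak d<\aleph_\omega$

When $\mathfrak b<\mathfrak c$, the preceding recursion cannot rely on having fewer than $\mathfrak b$ points. We instead add up to $\mathfrak c$ points at each of $\mathfrak b$ stages, and control the space through fewer than $\mathfrak b$ first countable compact spaces. Points added together are separated by distinct codes in $2^\omega$. This device is related to Shelah's method for constructing almost disjoint families [Sh].

**Theorem 8.** *If $\aleph_1<\kappa=\mathfrak p=\mathfrak d<\aleph_\omega$, there is a scheme of height $\kappa$. Moreover, for every free $p$ there is a countably compact admissible space that is not $p$-compact.*

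### Algebras

An *algebra* is a subalgebra of $\mathcal P(\omega)$ containing the finite sets. It is *small* if each of its ultrafilters is countably generated, that is, if its Stone space is first countable. The algebra generated by countably many small algebras is small. For each ultrafilter $e$ of a small algebra, fix a decreasing generating sequence $(N_k(e))_k$ with $N_0(e)=\omega$.

Let $X$ be admissible. An algebra $\mathcal B$ is *continuous* at $x\in X$ if, for each $B\in\mathcal B$, some neighborhood of $x$ has its trace contained in $B$ or disjoint from $B$. The sets $B$ of the first kind then form an ultrafilter $x^{\mathcal B}$ of $\mathcal B$.

We say that $\mathcal B$ *fits* an open set $O\supseteq\omega$ if it is continuous at all points of $O$ and contains the trace of every compact open $K\subseteq O$. In that case, for $x\in O$, we have $K\cap\omega\in x^{\mathcal B}$ iff $x\in K$. The algebra then also fits every smaller open set containing $\omega$.

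### Bookkeeping

Since $\mathfrak b=\mathfrak d=\kappa$, there are partitions $\Pi_\gamma$ of $\omega$ into finite intervals, for $\gamma<\kappa$, with the following property (see [B, Section 2]).

**(P)** Given a sequence of nonempty finite sets whose minima tend to infinity, for all sufficiently large $\gamma$ almost every interval of $\Pi_\gamma$ contains one of these sets.

Index the intervals of $\Pi_\gamma$ bijectively by $2^{<\omega}$. For $t\in2^{<\omega}$, let $H_t^\gamma$ be the union of the intervals whose indices extend $t$.

Recall that for $1\le n<\omega$, the countable subsets of $\omega_n$ have a cofinal subfamily of size $\aleph_n$. Split $\{\gamma<\kappa:\operatorname{cf}\gamma=\omega_1\}$ into $\kappa$ stationary sets. We can then choose countable sets $C_\gamma\subseteq\gamma$ such that, for every countable $C\subseteq\kappa$, the set
$$\{\gamma:\operatorname{cf}\gamma=\omega_1\text{ and }C\subseteq C_\gamma\}$$
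is stationary.

Call $C$ *saturated* if $\beta\in C$ implies $C_\beta\subseteq C$. By enlarging the $C_\gamma$ recursively, we may assume that they are saturated. Every countable subset of an ordinal $\gamma\le\kappa$ then lies in a countable saturated subset of $\gamma$.

### The recursion

Fix $y\in2^\kappa$. We construct admissible spaces $X_\gamma=\omega\cup\bigcup_{\beta<\gamma}L_\beta$, each open in the later ones, and increasing families $\mathfrak F_\gamma$ of small algebras. Both $X_\gamma$ and $\mathfrak F_\gamma$ depend only on $y{\restriction}\gamma$. Write $X(C)=\omega\cup\bigcup_{\beta\in C}L_\beta$. For $\gamma<\kappa$ we maintain these conditions.

* **(I1)** $|L_\gamma|\le\mathfrak c$, and each $z\in L_\gamma$ has a neighborhood contained in $\{z\}\cup X(C_\gamma)$. Hence $X(C)$ is open for saturated $C$.
* **(I2)** $|\mathfrak F_\gamma|<\kappa$, and $\mathfrak F_\gamma=\bigcup_{\beta<\gamma}\mathfrak F_\beta$ if $\operatorname{cf}\gamma>\omega$.
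* **(I3)** For every countable saturated $C\subseteq\gamma$, some member of $\mathfrak F_\gamma$ fits $X(C)$.
* **(I4)** A member of $\mathfrak F_\gamma$ that is continuous on $X(C_\gamma)$ is continuous on $L_\gamma$.

Let $\mathfrak F_0$ consist of the finite–cofinite algebra. At limits of uncountable cofinality take unions.

Suppose that $\operatorname{cf}\gamma=\omega$, and let $\gamma_n$ increase to $\gamma$. For a countable saturated $C\subseteq\gamma$, choose $\mathcal B_n\in\mathfrak F_{\gamma_n}$ fitting $X(C\cap\gamma_n)$. By (I4) and induction along $C\setminus\gamma_n$, the algebra $\mathcal B_n$ is continuous on all of $X(C)$. Every compact subset of $X(C)$ lies in some $X(C\cap\gamma_n)$. So the small algebra generated by the $\mathcal B_n$ fits $X(C)$. To obtain $\mathfrak F_\gamma$, add to $\bigcup_{\beta<\gamma}\mathfrak F_\beta$ one such algebra for each $C$ in a cofinal family of size less than $\kappa$.

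We now pass from $\gamma$ to $\gamma+1$. If $\operatorname{cf}\gamma\ne\omega_1$, put $L_\gamma=\emptyset$ and $\mathfrak F_{\gamma+1}=\mathfrak F_\gamma$.

Suppose that $\operatorname{cf}\gamma=\omega_1$, and put $O=X(C_\gamma)$. For an ultrafilter $e$ of a small algebra and $t\in2^{<\omega}$, let
$$Q(e,t)=\bigcup_{k\in H_t^\gamma}\bigl(N_k(e)\setminus N_{k+1}(e)\bigr).$$
For fixed $e$, incomparable nodes $t$ give disjoint sets.

A *candidate with code* $r\in2^\omega$ is a sequence $(V_n)$ of pairwise disjoint nonempty compact open subsets of $O$, locally finite in $X_\gamma$, with the following two properties.

* **(C1)** For every $\mathcal B\in\mathfrak F_\gamma$ continuous on $O$, there is an ultrafilter $e$ of $\mathcal B$, called the *$\mathcal B$-limit*, each member of which contains almost all the traces $V_n\cap\omega$.
* **(C2)** If moreover $\mathcal B$ fits $O$, then for each $t\subseteq r$ the set $Q(e,t)$ contains almost all these traces.

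Two candidates with different codes have tails whose unions are disjoint. To see this, use (I3) to find $\mathcal B$ fitting $O$. If the $\mathcal B$-limits differ, apply (C1), and if they agree, apply (C2). In both cases we use that open sets with disjoint traces are disjoint.

Assign distinct codes $r(D)\in2^\omega$ to the countably infinite sets $D\subseteq O$. For each $D$ choose, if possible, a candidate $(V_n)$ with code $r(D)$ such that every $V_n$ meets $D$. Add a limit for $(V_{2n+y(\gamma)})_n$. These new points form $L_\gamma$.

By the preceding paragraph and local finiteness, $X_{\gamma+1}$ is Hausdorff, and hence admissible. Conditions (I1) and (I4) hold. For $z\in L_\gamma$ let $W_z$ be the trace of the corresponding union $\bigcup_nV_{2n+y(\gamma)}$.

### Extending the algebras

Let $\mathcal B\in\mathfrak F_\gamma$ fit $O$. For $z\in L_\gamma$, the $\mathcal B$-limit of its candidate is $z^{\mathcal B}$, and this ultrafilter is nonprincipal. Say that $W_z$ and all the sets $Q(z^{\mathcal B},t)$ are *attached to* $z^{\mathcal B}$. Let $\mathcal B^+$ be generated by $\mathcal B$ and all the attached sets. Obtain $\mathfrak F_{\gamma+1}$ by adding all these algebras $\mathcal B^+$ to $\mathfrak F_\gamma$.

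We shall use the following observation.

$(\ddagger)$ If $G$ is attached to $e$ and $B\in\mathcal B\setminus e$, then $G\cap B\in\mathcal B$.

Indeed, $G$ is the union of a sequence of members of $\mathcal B$, only finitely many of which meet $B$.

*The algebra $\mathcal B^+$ is small.* Let $v$ be an ultrafilter of $\mathcal B^+$, and put $e=v\cap\mathcal B$. By $(\ddagger)$, each set attached to an ultrafilter other than $e$ contains or is disjoint from a member of $e$. So $e$ generates $v$ if nothing is attached to $e$.

Otherwise $e$ is nonprincipal and $Q(e,\emptyset)=\omega$. Each $Q(e,t)$ is the disjoint union of $Q(e,t0)$, $Q(e,t1)$ and a member of $\mathcal B\setminus e$. Hence there is $r\in2^\omega$ with $Q(e,t)\in v$ for all $t\subseteq r$.

Consider the filter generated by $e$ and these sets. It is countably generated, and it contains each $Q(e,t)$ or its complement. By (C2) and (C1), it also contains $\omega\setminus W_z$ whenever $z^{\mathcal B}=e$ and the code of $z$ is not $r$. At most one $z$ has code $r$, so at most one further set is needed to generate $v$.

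*Condition (I3) is preserved.* Let $C$ be countable and saturated with $C_\gamma\subseteq C\subseteq\gamma$, and let $\mathcal B\in\mathfrak F_\gamma$ fit $X(C)$. We show that $\mathcal B^+$ fits $X(C)\cup L_\gamma$.

Let $x\in X(C)$ and $z\in L_\gamma$. A compact open neighborhood of $x$ in $X(C)$ meets only finitely many terms of the candidate for $z$. Hence $x^{\mathcal B}\ne z^{\mathcal B}$. By $(\ddagger)$, $\mathcal B^+$ is continuous at $x$.

At $z\in L_\gamma$, continuity holds for the members of $\mathcal B$ by (C1), and for sets attached to ultrafilters other than $z^{\mathcal B}$ by $(\ddagger)$. It holds for the sets $Q(z^{\mathcal B},t)$ by (C2), and for the sets $W_{z'}$ because they are traces of clopen sets.

Finally, every compact open subset of $X(C)\cup L_\gamma$ is a finite union of compact open subsets of $X(C)$ and basic neighborhoods of new points. So its trace belongs to $\mathcal B^+$.

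This completes the recursion.

### The space $X_\kappa$ is countably compact

Suppose that $D=\{x_n:n\in\omega\}$ is closed and discrete in $X_\kappa$, with the $x_n$ distinct. Since $\mathfrak p=\kappa$, we can choose $\subseteq^*$-decreasing infinite sets $M_\beta$, for $\beta<\kappa$, with the following property. For every $\mathcal B\in\mathfrak F_\beta$ continuous on $D$, the sequence $(x_n^{\mathcal B})_{n\in M_\beta}$ converges in the Stone space of $\mathcal B$. Denote its limit by $e_{\mathcal B}$.

Call $\mathcal B$ *relevant* if it fits some open set containing $D$. A compact open subset $K$ of such an open set contains only finitely many $x_n$, so
$$K\cap\omega\notin e_{\mathcal B}.\tag{$**$}$$
In particular $x_n^{\mathcal B}\ne e_{\mathcal B}$ for all $n$. Let $k_{\mathcal B}(n)$ be the largest $k$ with $N_k(e_{\mathcal B})\in x_n^{\mathcal B}$. If $\mathcal B\in\mathfrak F_\beta$, then $k_{\mathcal B}(n)\to\infty$ along $M_\beta$.

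For each $\beta$ and each nonempty finite set $F\subseteq\mathfrak F_\beta$ of relevant algebras, apply (P) to the finite sets
$$\{k_{\mathcal B}(n):\mathcal B\in F\},\qquad n\in M_\beta.$$
By (I2), there is a club of $\gamma$ that are sufficiently large for all such pairs $(\beta,F)$ with $\beta<\gamma$. Choose $\gamma$ in this club with $\operatorname{cf}\gamma=\omega_1$ and $D\subseteq O=X(C_\gamma)$. Let $r=r(D)$ be the code assigned to $D$ at stage $\gamma$.

For $\beta<\gamma$, $F$ as above and $t\subseteq r$, consider the set
$$\{n\in M_\beta:\ k_{\mathcal B}(n)\in H^\gamma_t\text{ for all }\mathcal B\in F\}.$$
It is infinite, since $H_t^\gamma$ contains infinitely many intervals of $\Pi_\gamma$. These sets are downward directed under $\subseteq^*$, and there are fewer than $\mathfrak p$ of them. Let $M$ be an infinite pseudointersection. By (I3) some member of $\mathfrak F_\gamma=\bigcup_{\beta<\gamma}\mathfrak F_\beta$ is relevant, so $M\subseteq^*M_\beta$ for all $\beta<\gamma$.

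For each $\mathcal B\in\mathfrak F_\gamma$ continuous on $O$ and each $n\in M$, define $B_n^{\mathcal B}\in x_n^{\mathcal B}$ as follows.

* If $\mathcal B$ fits $O$, let $B_n^{\mathcal B}=N_k(e_{\mathcal B})\setminus N_{k+1}(e_{\mathcal B})$, where $k=k_{\mathcal B}(n)$.
* Otherwise let $B_n^{\mathcal B}=N_j(e_{\mathcal B})$, where $j\le n$ is largest with $N_j(e_{\mathcal B})\in x_n^{\mathcal B}$.

Each $x_n$ has a countable base, and $|\mathfrak F_\gamma|<\mathfrak b$. So there are pairwise disjoint compact open sets $V_n$, for $n\in M$, with $x_n\in V_n\subseteq O$, such that for each of these algebras $V_n\cap\omega\subseteq B_n^{\mathcal B}$ for almost all $n\in M$. The sequence $(V_n)_{n\in M}$ satisfies (C1) and (C2), with limits $e_{\mathcal B}$ and code $r$.

It is also locally finite in $X_\gamma$. Given $x\in X_\gamma$, use (I3) to find $\mathcal B\in\mathfrak F_\gamma$ fitting an open set that contains $O\cup\{x\}$. Let $K$ be a compact open neighborhood of $x$ in that set. By $(**)$ and (C1), almost all $V_n$ miss $K$.

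Thus a candidate for $D$ existed at stage $\gamma$, and we added an accumulation point of $D$. This is a contradiction.

### The scheme

Let $\mathcal A^{y\restriction\gamma}$ consist of the traces of the compact open subsets of $X_\gamma$. Then (S1) holds, and Lemma 6 gives (S2).

For (S3), fix a free $p$ and suppose that $p\cap\mathcal A^{y\restriction\gamma}=\emptyset$. The unions of two different candidates chosen at stage $\gamma$ intersect inside a compact open subset of $X_\gamma$. So at most one of these unions has its trace in $p$. If there is one, choose $y(\gamma)$ so that the retained half of that candidate has its trace outside $p$. Then $p\cap\mathcal A^{y\restriction(\gamma+1)}=\emptyset$.

For the resulting branch $y$, every point of $X_\kappa$ has a neighborhood whose trace is not in $p$. So $X_\kappa$ is not $p$-compact. This proves Theorem 8. ∎

## 8. Proofs of the main results

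*Proof of Theorem A.* Assume $\mathfrak c\le\aleph_2$. If $\mathfrak b=\mathfrak c$, use Proposition 7. Otherwise $\mathfrak b=\aleph_1$ and $\mathfrak c=\aleph_2$. If $\mathfrak s=\aleph_1$, use Theorem 2, and if $\mathfrak s=\aleph_2$, use Theorem 4. In each case there is a scheme, and Lemma 1 gives the required spaces. ∎

*Proof of Theorem B.* In each case there is a scheme of height at most $\mathfrak p$. This follows from Theorem 2 in case (a), from Theorem 4 in case (b), and from Proposition 7 in case (c). In case (d), either $\mathfrak d=\aleph_1$ and (a) holds, or Theorem 8 applies. Now use Lemma 1 and Theorem 5. ∎

*Proof of Corollary C.* Theorem A gives $\mathfrak c\ge\aleph_3$, and Proposition 7 gives $\mathfrak b<\mathfrak c$. If $\mathfrak b<\mathfrak s$, then Theorem B(b) forces $\mathfrak s$ to be singular of uncountable cofinality $\mathfrak b$, so $\mathfrak s\ge\aleph_{\omega_1}$. Hence $\mathfrak s<\aleph_{\omega_1}$ implies $\mathfrak s\le\mathfrak b$. Theorem B(a) then gives $\mathfrak b>\aleph_1$. ∎
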